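# Self-similar algebraic spirals for the surface quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct non-radial self-similar solutions of the inviscid surface quasi-geostrophic (SQG) equation that roll up into algebraic spirals. The data are homogeneous of degree $-a$, with $0<|a|<1$, and have $m$-fold symmetry for any $m\ge3$. Such spirals were known for the 2-D Euler equations and for the generalized SQG equations that are less singular than SQG. In our solutions the core of the spiral is a periodic travelling wave of an equation of Benjamin–Ono type. As an application, for $a<0$ their Hölder exponent drops instantly from $|a|$ to exactly $|a|/(2+a)$.

## 1. Introduction

This paper concerns the SQG equation in $\mathbb R^2\times[0,\infty)$:
$$\partial_t\theta+u\cdot\nabla_x\theta=0,\qquad u=\nabla_x^\perp(-\Delta)^{-1/2}\theta,\qquad \nabla_x^\perp=(-\partial_2,\partial_1).\tag{1.1}$$
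It is the case $\gamma=1$ of the family
$$\partial_t\theta+u\cdot\nabla_x\theta=0,\qquad u=\nabla_x^\perp(-\Delta)^{-1+\gamma/2}\theta,\tag{1.2}$$
in which $\gamma=0$ gives, up to a sign, the Euler equations. Constantin, Majda and Tabak [9] studied (1.1) as a model of front formation, and Resnick [19] constructed global weak solutions in $L^2$. Self-similar spirals appear in the computations of Scott and Dritschel [20].

Self-similar solutions start from homogeneous data, written in polar coordinates $(r,\varphi)$ as
$$\theta_0=A\,r^{-a}\,\Omega(\varphi),\qquad \varphi\in\mathbb T=\mathbb R/2\pi\mathbb Z.\tag{1.3}$$
For $\gamma=0$, algebraic spirals were first constructed by Elling [12, 13], by perturbing the radial solution. See Bressan–Murray [2], Shao–Wei–Zhang [22] and Choi [5] for extensions. Weak self-similar Euler flows with large data were obtained by compactness in [6, 17]. For $\gamma>0$ the closest result is due to García and Gómez-Serrano.

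**Theorem 1.1** ([15]). *Let $0<\gamma<1$, $2-\gamma<a<2$ and $p>1/(1-\gamma)$. If $\|\Omega-1\|_{L^p(\mathbb T)}$ is small, then (1.2) has a self-similar spiral solution with datum (1.3).*

This leaves out the SQG equation itself, and to our knowledge no such spiral has been constructed for it. The works [16], [1] and [3] on self-similar solutions treat, respectively, patches, the dissipative equation and the forced equation.

The endpoint differs for a structural reason. Near the center, a spiral oscillates with a large radial wave number $\beta$. The velocity induced by this oscillation has relative size $\beta^{\gamma-1}$. For $\gamma<1$ it vanishes at the center, so the inner turns are transported almost passively. For $\gamma=1$ the turns interact nonlinearly at every scale. Our aim is to construct spirals in this regime and to identify their core.

We first fix the notion of solution. If $\Theta$ is $m$-fold symmetric, $m\ge2$, and $|\Theta|\le C|x|^{-a}$ with $|a|<1$, then
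$$K\Theta(x)=\frac1{2\pi}\lim_{R\to\infty}\int_{|x'|<R}\Big(\frac1{|x-x'|}-\frac1{|x'|}\Big)\Theta(x')\,dx'$$
exists. It represents $(-\Delta)^{-1/2}\Theta$ modulo constants.

**Definition 1.2.** A function $\theta(x,t)$ with this symmetry and bound is a *weak solution* of (1.1) if $\theta$ and $u=\nabla_x^\perp K\theta$ belong to $C([0,\infty);L^2_{\rm loc})$ and
$$\int\theta\psi\,dx\Big|_{t=0}+\int_0^\infty\!\!\int\theta\,(\partial_t\psi+u\cdot\nabla_x\psi)\,dx\,dt=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^2\times[0,\infty)).$$

Put $\lambda=1+a$. For a solution of the form
$$\theta(x,t)=A\,t^{-a/\lambda}\,\Theta(t^{-1/\lambda}x),\tag{1.4}$$
the *pseudo-streamlines* are the integral curves of $\lambda u(x,1)-x$. Let $|D|$ be the multiplier $|n|$ on $\mathbb T$. Here is the main result.

**Theorem 1.3.** *Let $0<|a|<1$, and let $m\ge3$ and $N\ge4$ be integers. There is $A=A(a)\ne0$ such that for every sufficiently small $\varepsilon>0$ there is an $m$-fold symmetric $\Theta\in C^{N-2}(\mathbb R^2\setminus\{0\})$ with the following properties.*

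*(i) The function (1.4) is a weak solution of (1.1), and is classical for $x\neq0$, $t>0$. Its datum is (1.3), where $\Omega$ is non-constant and $\|\Omega-1\|_{C^{N-2}}=O(\varepsilon)$.*

*(ii) As $r\to0$,*
$$\Theta=r^{-a}\big(V(\Phi)^{-a/2}+O(\varepsilon r^{\lambda/4})\big),\qquad \Phi=\varphi-r^{-\lambda}\big(1+O(r^{\lambda/4})\big),$$
*for a $C^{N-2}$ phase $\Phi$. Here $V(w)=1+\varepsilon\cos mw+O(\varepsilon^2)$ is a smooth periodic solution of*
$$|D|V=\frac{2\mu}{a}\big(1-V^{-a/2}\big),\qquad \mu=m+O(\varepsilon).\tag{1.5}$$

*(iii) Every pseudo-streamline is a spiral $\varphi=\mathrm{const}+r^{-\lambda}(1+O(r^{\lambda/4}))$ as $r\to0$. Along it, $\Phi=c\log r+O(1)$ with a constant $c\ne0$, and $r^a\Theta$ has no limit.*

Some comments are in order.

1. The range $|a|<1$ is the one in which the data are locally square integrable and grow sublinearly. Rescaling time and reflecting give any amplitude $A\neq0$.

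2. Equation (1.5) is the travelling-wave equation of a Benjamin–Ono equation with a power nonlinearity. By (iii), fluid particles keep crossing this wave on their way to the center.

3. For each $(a,m)$ we obtain a one-parameter family of data. Unlike Theorem 1.1, our theorem does not cover every $\Omega$ close to $1$. That would require control of the nonlinear dynamics of the core for arbitrary small data, which we do not prove. We make no uniqueness claim, and the solutions have infinite total energy.

**Corollary 1.4.** *Let $-1<a<0$. Then $\theta_0\in C^{|a|}_{\rm loc}$. For every $t>0$, $\theta(\cdot,t)$ belongs to $C^{|a|/(2+a)}_{\rm loc}$, and to no Hölder class with a larger exponent near the origin.*

For instantaneous loss of Sobolev regularity, by other methods, see [10, 4].

Throughout, $a,m,N$ are fixed, and implicit constants may depend on them but not on $\varepsilon$.

## 2. Sketch of the proof

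Substituting (1.4) into (1.1) gives
$$W\cdot\nabla_x\Theta=a\Theta,\qquad W=\nabla_x^\perp\Psi-x,\qquad \Psi=\lambda A\,K\Theta.\tag{2.1}$$

In Section 3 we solve the transport equation exactly by straightening the pseudo-streamlines, an idea of Elling [12]. What remains is one nonlocal equation $\mathcal F(U)=0$. We do not prescribe the initial datum. It is encoded in the unknown $U$.

Instead we prescribe the core and solve outward, as in the construction of modified wave operators [18]. In Section 5 the core problem is reduced to (1.5). This yields an approximate solution $U_0$ whose oscillation does not decay at the center, but whose error does.

The correction lies in the spaces of Section 4. There a radial derivative costs a factor $\beta$, so Sobolev embedding loses $\beta^{1/2}$, while the error is of order $\beta^{-7/8}$. We therefore use the weight $\beta^{3/4}$. The dependence of $K$ on the coordinates is controlled by Calderón commutator estimates (Appendix A), and Section 6 closes a contraction argument.

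The linearized operator is inverted in Section 7. As in [15], the Mellin transform turns it into a difference operator. A factorization of Wiener–Hopf type, a classical device for such operators (see [14]), conjugates it to pure transport. This step uses $m\ge3$. Section 8 returns to the physical variables.

## 3. Adapted coordinates and reformulation

### 3.1. The velocity law on the cylinder

Write $r=e^\ell$ and $p=(\ell,\varphi)\in\mathcal C=\mathbb R\times\mathbb T$, and let $\nabla=(\partial_\ell,\partial_\varphi)$. All functions on $\mathcal C$ are $2\pi/m$-periodic in $\varphi$. Averaging over the symmetry gives
$$K(r^{-a}f)=r^{1-a}\,k*f,\qquad k(p)=\frac{e^{-(1-a)\ell}}{2\pi}\Big(\frac1m\sum_{j=1}^m\frac1{|e^{\ell+i\varphi+2\pi ij/m}-1|}-1\Big).$$
Let $\omega$ be a radial cutoff on $\mathbb R^2$, equal to $1$ near $0$ and supported in $|p|<1/m$. Then $k*f=k^0*f+k^1*f$, where the first convolution is over $\mathbb R^2$ and
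$$k^0=\frac{\omega(p)\,e^{-(1-a)\ell}}{2\pi|e^{\ell+i\varphi}-1|}=\frac{\omega(p)}{2\pi|p|}+k^{00},\qquad|\partial^{\mathbf j}k^{00}|\lesssim|p|^{-|\mathbf j|}.\tag{3.1}$$
The kernel $k^1$ is smooth on $\mathcal C$, and
$$|\partial^{\mathbf j}k^1|\lesssim \mathsf w(\ell):=\min\big(e^{-(1-a)\ell},e^{\lambda\ell}\big).\tag{3.2}$$

Set
$$\Upsilon(z)=\frac{\Gamma(z)}{\Gamma(z+\frac12)},\qquad M=\tfrac12\Upsilon\big(1-\tfrac a2\big)\Upsilon\big(\tfrac{1+a}2\big).$$
The classical formula for Riesz potentials of homogeneous functions (see [23, Ch. IV]) gives $k*e^{z\ell+in\varphi}=M_n(z)e^{z\ell+in\varphi}$ for $m\mid n$ and $a-1<\operatorname{Re}z<\lambda$, with
$$M_n(z)=\tfrac12\,\Upsilon\Big(\frac{|n|+2-a+z}2\Big)\Upsilon\Big(\frac{|n|-1+a-z}2\Big).$$
For $n=0$ this is the analytic continuation, which the subtraction of $1/|x'|$ realizes. In particular, $\int k=M_0(0)=aM/(a-1)$. We fix
$$A=-\frac1{aM},\qquad \bar P=\lambda A\int k=\frac{\lambda}{1-a}.$$

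**Lemma 3.1.** *For $|n|\ge3$, $a-1<\operatorname{Re}z<\lambda$ and $\tau=\operatorname{Im}z$,*
$$|M_n(z)|\le\tfrac45M,\qquad M_n(z)=(n^2+\tau^2)^{-1/2}+O\big((n^2+\tau^2)^{-1}\big).$$

*Proof.* For $\operatorname{Re}z>0$ we have $\Upsilon(z)=\pi^{-1/2}\int_0^1t^{z-1}(1-t)^{-1/2}dt$. So $|\Upsilon(z)|\le\Upsilon(\operatorname{Re}z)$, and $\Upsilon$ is decreasing and log-convex on $(0,\infty)$. Hence
$$|M_n(z)|\le\tfrac12\Upsilon(3)\Upsilon(\tfrac12)=\tfrac8{15},\qquad M\ge\tfrac12\Upsilon(\tfrac34)^2>\tfrac12\Upsilon(\tfrac34)\Upsilon(\tfrac54)=\tfrac23.$$
The expansion follows from Stirling's formula $\Upsilon(z)=z^{-1/2}(1+O(|z|^{-1}))$. ∎

### 3.2. The equation in adapted coordinates

Put
$$\beta=e^{-\lambda\ell},\qquad\alpha=\varphi-\beta,\qquad T=\lambda\beta\,\partial_\varphi-\partial_\ell .$$
Then $T\alpha=0$, $T\beta=\lambda\beta$, $Tr=-r$, $[T,\partial_\varphi]=0$ and $r^2\beta=r^{1-a}$. The curves $\alpha=\mathrm{const}$ are the pseudo-streamlines of the radial solution $\Theta=r^{-a}$, $\Psi=\bar Pr^{1-a}$.

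The unknown is $U=(P,Y)$, with $P$ a function on $\mathcal C$ and $Y$ a $2\pi/m$-periodic function on $\mathbb T$. A constant $g$ close to $1$ will be fixed in Section 5. Define
$$\zeta=e^{-\beta}Y(\alpha),\qquad e^{2\xi}=\frac{1+\lambda^{-1}(1-a-T)P}{1-\zeta},\qquad Z=(\xi,\zeta),\qquad X=\mathrm{id}+Z,$$
$$F=g\big(1+\zeta_\varphi+e^{-2\xi}\beta P_\varphi\big)^{-a/2},\qquad\rho=(F-1)\det\nabla X.$$
If $\nabla Z$ is uniformly small, $X$ is a bi-Lipschitz diffeomorphism of $\mathcal C$. Let
$$\mathcal K_Z\rho(p)=\int_{\mathcal C}k\big(X(p)-X(p')\big)\rho(p')\,dp',$$
$$\mathcal F(U)=\mathcal N(U)+\frac2{aM}\mathcal K_Z\rho,\qquad\mathcal N(U)=\frac2\lambda\Big(e^{(a-1)\xi}(\bar P+P)-\bar P\Big).\tag{3.3}$$

**Lemma 3.2.** *Let $P,TP,Y$ be $C^2$, and let $Z,\nabla Z,\beta P_\varphi$ be uniformly small. If $\mathcal F(U)=0$, then $\Theta=r^{-a}F\circ X^{-1}$ solves (2.1) away from the origin. Its pseudo-streamlines are the images under $X$ of the curves $\alpha=\mathrm{const}$. Moreover, $\Theta=gS^{-a/2}$ with $S\sim r^2$ and $W\cdot\nabla_xS=-2S$.*

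*Proof.* A change of variables gives $\Psi\circ X=r^{1-a}e^{(1-a)\xi}(\bar P+\lambda A\,\mathcal K_Z\rho)$. So $\mathcal F(U)=0$ means
$$\Psi\circ X=r^{1-a}(\bar P+P).\tag{3.4}$$
Consider the one-form
$$X^*(d\Psi+r^2d\varphi)=d\big(r^{1-a}(\bar P+P)\big)+r^2e^{2\xi}\,d(\varphi+\zeta).$$
Since $T(\varphi+\zeta)=\lambda\beta(1-\zeta)$, it vanishes on $T$ by the definition of $\xi$. Its value on $\partial_\varphi$ is $r^2s$, where $s=e^{2\xi}(1+\zeta_\varphi)+\beta P_\varphi$. Therefore
$$d\Psi+r^2d\varphi=S\,d\tilde\alpha,\qquad S=(r^2s)\circ X^{-1},\quad\tilde\alpha=\alpha\circ X^{-1}.$$
The left side equals $-\iota_W(dx_1\wedge dx_2)$, so $W\cdot\nabla_x\tilde\alpha=0$. Exterior differentiation gives $dS\wedge d\tilde\alpha=2\,dx_1\wedge dx_2$. Contracting with $W$ gives $W\cdot\nabla_xS=-2S$. Finally, $F=ge^{a\xi}s^{-a/2}$ says that $\Theta=gS^{-a/2}$, and (2.1) follows. ∎

### 3.3. Linearization at the radial solution

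At $U=0$, $g=1$, the linear parts of $\mathcal N$ and $\rho$ in $U$ are $h$ and $-\frac a2f$, where
$$h=h(U)=\lambda^{-1}(T+\lambda)P-\zeta,\qquad f=f(U)=\beta P_\varphi+\zeta_\varphi .$$
The linearized operator is thus
$$LU=h-M^{-1}k*f,\tag{3.5}$$
and a direct computation gives
$$Tf=\lambda\beta\,h_\varphi.\tag{3.6}$$
The function $h$ plays the role of the auxiliary unknown $H$ in [22].

## 4. Weighted functional spaces

Let $\langle\beta\rangle=1+\beta$, $\mathcal C_j=[j,j+1]\times\mathbb T$, and
$$\|f\|_{\mathcal H}=\|\beta^{3/4}f\|_{L^2(\mathcal C)}+\sup_{j\in\mathbb Z}\|f\|_{L^2(\mathcal C_j)}.$$
This is equivalent to a norm of the sequence $\|f\|_{L^2(\mathcal C_j)}$. Convolution with $\mathsf w$ is bounded for that sequence norm, because
$$\sum_j\mathsf w(j)\big(1+e^{-3\lambda j/4}\big)<\infty.\tag{4.1}$$

With $D^{\mathbf j}=\langle\beta\rangle^{-j_1}\partial_\ell^{j_1}\partial_\varphi^{j_2}$, define
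$$\|f\|_{\mathcal A}=\sum_{|\mathbf j|\le N}\|D^{\mathbf j}f\|_{\mathcal H},\qquad\|f\|_{\mathcal B}=\sum_{|\mathbf j|\le N}\|D^{\mathbf j}f\|_{L^\infty},\qquad\mathcal M=\mathcal A+\mathcal B,$$
with the usual norm on the sum. Let $\mathcal A^1=\{f:f,\nabla f\in\mathcal A\}$ and $\mathcal M^1=\{f:f,\nabla f\in\mathcal M\}$. The space for the correction is
$$\mathcal X=\{(P,Y):\ P,\,TP\in\mathcal A^1,\ \ Y\in H^{N+1}(\mathbb T)\}.$$
For $(P,Y)\in\mathcal X$ we have $\zeta\in\mathcal A^1$ and $\beta P_\varphi=\lambda^{-1}(TP+P_\ell)\in\mathcal A$.

**Lemma 4.1.** *We have*
$$|D^{\mathbf j}f|\lesssim\langle\beta\rangle^{-1/4}\|f\|_{\mathcal A}\qquad(|\mathbf j|\le N-2).\tag{4.2}$$
*The space $\mathcal M$ is a Banach algebra, and $\|f_1f_2\|_{\mathcal A}\lesssim\|f_1\|_{\mathcal A}\|f_2\|_{\mathcal M}$. If $\Lambda$ is analytic near $0\in\mathbb R^d$ and $v,v'$ are small in $\mathcal M$, then*
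$$\|\Lambda(v)-\Lambda(v')-\Lambda'(0)(v-v')\|_{\mathcal A}\lesssim(\|v\|_{\mathcal M}+\|v'\|_{\mathcal M})\|v-v'\|_{\mathcal A}.\tag{4.3}$$
*The algebra statements and (4.3) also hold for $\mathcal A^1,\mathcal M^1$.*

*Proof.* On $\mathcal C_j$, stretch $\ell$ by the factor $\langle\beta(j)\rangle$. The stretched function has $H^N$ norm $\lesssim\langle\beta(j)\rangle^{1/2-3/4}\|f\|_{\mathcal A}$, and Sobolev embedding gives (4.2).

Now consider a product $\prod_iD^{\mathbf j_i}f_i$ with $\sum|\mathbf j_i|\le N$, in which each $f_i$ is in $\mathcal A$ or $\mathcal B$, and at least one is in $\mathcal A$. At most one factor has order greater than $N-2$. If that factor comes from $\mathcal A$, estimate it in $\mathcal H$. Otherwise estimate any factor from $\mathcal A$ in $\mathcal H$. All remaining factors are bounded. This proves the product estimates, and (4.3) follows by expanding $\Lambda$ in a power series. ∎

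Let $\mathcal R_Z$ be defined like $\mathcal K_Z$, with $\nabla k$ in place of $k$ and a principal value. Then
$$\nabla\mathcal K_Z\rho=(I+\nabla Z)^T\,\mathcal R_Z\rho.\tag{4.4}$$
The next lemma is proved in Appendix A.

**Lemma 4.2.** *Let $Z,Z'$ be small in $\mathcal M^1$, and let $\mathcal S$ stand for $\mathcal K$ or $\mathcal R$. Then*

*(a) $\|\mathcal S_Z\rho\|_{\mathcal A}\lesssim\|\rho\|_{\mathcal A}$;*

*(b) $\|(\mathcal S_Z-\mathcal S_{Z'})\rho\|_{\mathcal A}\lesssim\|Z-Z'\|_{\mathcal M^1}\|\rho\|_{\mathcal A}$;*

*(c) $\|(\mathcal S_Z-\mathcal S_{Z'})\rho\|_{\mathcal A}\lesssim\|Z-Z'\|_{\mathcal A^1}\|\rho\|_{\mathcal M}$.*

By (a) and (4.4), $\mathcal K_Z:\mathcal A\to\mathcal A^1$ and $L:\mathcal X\to\mathcal A^1$ are bounded.

## 5. The core of the spiral

### 5.1. Travelling waves

Consider the map $(V,\mu)\mapsto|D|V-\frac{2\mu}a(1-V^{-a/2})$ from $H^2$ to $H^1$, on even $2\pi/m$-periodic functions near $V=1$. Its derivative at $V=1$ is $|D|-\mu$. At $\mu=m$ the kernel is spanned by $\cos mw$, and the range is the orthogonal complement of $\cos mw$. The $\mu$-derivative of $|D|-\mu$ maps $\cos mw$ to $-\cos mw$, which is not in the range.

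The Crandall–Rabinowitz theorem [11] therefore gives solutions of (1.5) with $V=1+\varepsilon\cos mw+O(\varepsilon^2)$ and $\mu=m+O(\varepsilon)$. Iterating (1.5) shows that $V-1=O(\varepsilon)$ in every $C^j$.

Let $\bar V$ and $b$ be the means of $V$ and $1/V$, and set
$$g=b^{a/2}=1+O(\varepsilon^2),\qquad c=-\frac1{M\mu b},\qquad G=V^{-a/2}-1.$$
By (1.5), $G$ has mean zero and
$$|D|^{-1}G=-\frac a{2\mu}(V-\bar V).\tag{5.1}$$

The map
$$\Xi(w)=\int_0^w\frac{dw'}{bV(w')}-\frac c2\log V(w)$$
is the identity plus a $2\pi/m$-periodic function of size $O(\varepsilon)$. Let $w(\cdot)$ be its inverse, and define the periodic function $\chi$ by
$$\chi(\Xi(w))=w-\Xi(w)-\tfrac c2\big(bV(w)-1\big).$$
Differentiating, and using $bV\,\Xi'=1-\frac c2bV'$, we get
$$1+\chi'(y)=bV(w(y)),\qquad w(y)=y+\chi(y)+\tfrac c2\chi'(y).\tag{5.2}$$
Thus $\chi=O(\varepsilon)$ in every $C^j$, and $\varepsilon^{-1}\chi'(y)\to\cos my$ as $\varepsilon\to0$.

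Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The approximate solution is
$$U_0=(P_0,0),\qquad P_0=\frac{\eta(\beta)}\beta\,\chi(y),\qquad y=\alpha+c\ell.$$
Note that $Ty=-c$.

### 5.2. The velocity of a tightly wound wave

We write $v=O_\nu$ if $|D^{\mathbf j}v|\le C_{\mathbf j}\,\varepsilon\langle\beta\rangle^{-\nu}$ for all $\mathbf j$. If $v=O_\nu$ with $\nu>3/4$, then $\|v\|_{\mathcal A}\lesssim\varepsilon$. If $v=O_2$, then $\|v\|_{\mathcal A^1}\lesssim\varepsilon$. Since $P_0$ and $TP_0$ are $O_1$, both have $\mathcal M^1$ norm $\lesssim\varepsilon$.

**Lemma 5.1.** *Let $f_0=\eta(\beta)G(y)$. Then*
$$k*f_0=\frac{\eta(\beta)}{\lambda\beta}\,(|D|^{-1}G)(y)+R,\qquad R,\ \nabla R=O_{7/8}.$$

*Proof.* Let $\tilde G$ be the mean-zero primitive of $G$. Since $\partial_\ell y=\lambda\beta+c$,
$$f_0=\partial_\ell\Big(\frac{\eta\,\tilde G(y)}{\lambda\beta}\Big)+O(\varepsilon\langle\beta\rangle^{-1}).$$
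Integrate by parts and use (3.2). Every derivative of $k^1*f_0$ is then $O(\varepsilon\langle\beta\rangle^{-7/8})$.

For $k^0*f_0$ there is nothing to prove where $\beta$ is bounded. Where $\beta$ is large, $\eta=1$ on the region of integration, and
$$y(p-p')=y(p)-\lambda\beta v_1-v_2,\qquad v_1=\frac{e^{\lambda\ell'}-1}\lambda,\quad v_2=\varphi'+c\ell'.$$
Write $k^0(p')\,dp'=\tilde k(v)\,dv$. Then
$$k^0*f_0=\sum_{n\neq0}G_n\,e^{iny}\,\widehat{\tilde k}(n\lambda\beta,n),$$
where $G_n$ are the Fourier coefficients of $G$.

By (3.1), $\tilde k$ is the sum of $\omega(v)/\big(2\pi\sqrt{v_1^2+(v_2-cv_1)^2}\big)$ and a compactly supported function whose derivatives of order $j$ are $O(|v|^{-j})$. A dyadic decomposition shows that the Fourier transform of the latter is a symbol of order $-2$. Hence
$$\widehat{\tilde k}(n\lambda\beta,n)=\frac1{|n|\sqrt{(\lambda\beta+c)^2+1}}+O(\beta^{-2})=\frac1{|n|\lambda\beta}+O(\beta^{-2}).$$
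The remainders are uniform in $n\ne0$, and keep this bound under any number of derivatives $\beta\partial_\beta$. Since $G_n$ decays rapidly, their total contribution is $O_2$. ∎

### 5.3. The error

**Proposition 5.2.** *We have $\|\mathcal F(U_0)\|_{\mathcal A^1}\lesssim\varepsilon$.*

*Proof.* A subscript $0$ marks the quantities built from $U_0$. We have $\zeta_0=0$ and $\xi_0=O_1$, so composition with $X_0$ preserves each class $O_\nu$.

For $\beta\ge2$, $(1-a-T)P_0=\beta^{-1}(2\chi+c\chi')$. By (5.2), for large $\beta$,
$$\xi_0=\frac{w(y)-y}{\lambda\beta}+O_2,\qquad y\circ X_0=\varphi-\beta e^{-\lambda\xi_0}+c(\ell+\xi_0)=w(y)+O_1,$$
$$F_0=g(1+\chi'(y))^{-a/2}+O_1=V(w(y))^{-a/2}+O_1.\tag{5.3}$$
It follows that $\rho_0=(f_0\circ X_0)\det\nabla X_0+O_1$ on all of $\mathcal C$; where $\beta$ is bounded, every term is $O_1$.

The operator $\mathcal K_{Z_0}$ maps the first term to $(k*f_0)\circ X_0$. By Lemma 4.2 it maps the second into $\mathcal A^1$, with norm $O(\varepsilon)$. Lemma 5.1 and (5.1) now give, modulo terms of size $O(\varepsilon)$ in $\mathcal A^1$,
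$$\frac2{aM}\mathcal K_{Z_0}\rho_0\equiv-\frac{\eta}{M\mu\lambda\beta}\big(V(w(y))-\bar V\big).$$
On the other hand, by (5.2) and the choice of $c$,
$$\mathcal N(U_0)=h(U_0)+O_2=-\frac{c\,\eta}{\lambda\beta}\chi'(y)+O_2=\frac{\eta}{M\mu\lambda\beta}\Big(V(w(y))-\frac1b\Big)+O_2.$$
The oscillating terms cancel. What remains is $\eta(\beta)/\beta\in\mathcal A^1$ times a constant of size $O(\varepsilon)$. ∎

## 6. The nonlinear problem in adapted coordinates

**Theorem 6.1.** *For small $\varepsilon$ there is $v\in\mathcal X$ with $\|v\|_{\mathcal X}\lesssim\varepsilon$ and $\mathcal F(U_0+v)=0$.*

The proof combines two propositions. The first is proved in Section 7.

**Proposition 6.2.** *The operator $L:\mathcal X\to\mathcal A^1$ has a bounded right inverse $L^{-1}$.*

**Proposition 6.3.** *Let $\varepsilon\le\delta\ll1$ and $\|v\|_{\mathcal X},\|v'\|_{\mathcal X}\le\delta$. Then*
$$\|\mathcal F(U_0+v)-\mathcal F(U_0+v')-L(v-v')\|_{\mathcal A^1}\lesssim\delta\,\|v-v'\|_{\mathcal X}.$$

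*Proof.* Put $d=\|v-v'\|_{\mathcal X}$, and use primes for the quantities built from $U_0+v'$. The functions $\xi$ and $\mathcal N$ are analytic in $(P,TP,\zeta)$, and $\rho$ is analytic in $(g-1,\xi,\nabla Z,\beta P_\varphi)$. All three vanish when their arguments do. Lemma 4.1 gives
$$\|Z\|_{\mathcal M^1}+\|\rho\|_{\mathcal M}\lesssim\delta,\qquad\|Z-Z'\|_{\mathcal A^1}+\|\rho-\rho'\|_{\mathcal A}\lesssim d,$$
$$\|\mathcal N-\mathcal N'-h(v-v')\|_{\mathcal A^1}+\|\rho-\rho'+\tfrac a2f(v-v')\|_{\mathcal A}\lesssim\delta d.$$
It remains to show that $\mathcal K_Z\rho-\mathcal K_{Z'}\rho'-k*(\rho-\rho')$ is $O(\delta d)$ in $\mathcal A^1$.

For $\mathcal S=\mathcal K$ or $\mathcal R$, Lemma 4.2 (b) and (c) show that
$$\mathcal S_Z\rho-\mathcal S_{Z'}\rho'-\mathcal S_0(\rho-\rho')=(\mathcal S_Z-\mathcal S_{Z'})\rho+(\mathcal S_{Z'}-\mathcal S_0)(\rho-\rho')\tag{6.1}$$
is $O(\delta d)$ in $\mathcal A$. In particular $\|\mathcal R_Z\rho-\mathcal R_{Z'}\rho'\|_{\mathcal A}\lesssim d$. By (4.4), the gradient contains only two further terms,
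$$\nabla(Z-Z')^T\,\mathcal R_Z\rho+(\nabla Z')^T(\mathcal R_Z\rho-\mathcal R_{Z'}\rho').$$
Both are $O(\delta d)$ in $\mathcal A$, provided $\|\mathcal R_Z\rho\|_{\mathcal M}\lesssim\delta$.

To check this, note that $\mathcal K_{Z_0}\rho_0=\frac{aM}2(\mathcal F(U_0)-\mathcal N(U_0))$ is $O(\varepsilon)$ in $\mathcal M^1$ by Proposition 5.2. So (4.4) gives $\|\mathcal R_{Z_0}\rho_0\|_{\mathcal M}\lesssim\varepsilon$. Taking $v'=0$ above gives $\|\mathcal R_Z\rho-\mathcal R_{Z_0}\rho_0\|_{\mathcal A}\lesssim\delta$. ∎

*Proof of Theorem 6.1.* Take $\delta=C\varepsilon$ with $C$ large and fixed. For small $\varepsilon$, Propositions 5.2, 6.2 and 6.3 show that
$$v\longmapsto-L^{-1}\big(\mathcal F(U_0+v)-Lv\big)$$
is a contraction of the closed ball of radius $\delta$ in $\mathcal X$. Applying $L$ to the fixed-point equation gives $\mathcal F(U_0+v)=0$. ∎

## 7. Inversion of the linearized operator

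### 7.1. Conjugation to pure transport

Let $L^2_\sigma$ consist of the functions with $\beta^\sigma f\in L^2(\mathcal C)$ and zero mean in $\varphi$. Their Fourier modes satisfy $|n|\ge m\ge3$. We use the two exponents
$$\sigma=\tfrac34\qquad\text{and}\qquad\sigma=-\sigma_0,\quad\sigma_0=\tfrac{1-a}4.$$
In both cases $a-1<\sigma\lambda<\lambda$.

The transform $\hat f(z)=\int e^{-z\ell}f\,d\ell$ identifies each mode of $L^2_\sigma$ with $L^2$ of the line $\operatorname{Re}z=\sigma\lambda$. By Lemma 3.1, the operator $\mathcal D=1-M^{-1}k*$, with symbol $D_n=1-M_n/M$, is invertible on $L^2_\sigma$. The operators $\nabla k*$ and $\partial_\ell(\mathcal D^{-1}-1)$ are bounded there. So
$$\mathcal T=\lambda\beta\,\partial_\varphi-\partial_\ell\mathcal D^{-1}$$
is a bounded perturbation of $T$. We give both operators their maximal domain.

**Lemma 7.1.** *For both values of $\sigma$, the operator $\mathcal T$ has a bounded inverse on $L^2_\sigma$.*

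*Proof.* We work on the mode $n$, with bounds uniform in $n$. There $T=-e^{-in\beta}\partial_\ell e^{in\beta}$. Hence $\|T^{-1}\|\le(|\sigma|\lambda)^{-1}$, and $C_c^\infty(\mathbb R)$ is a core for $T$ and for $\mathcal T$.

Let $d(\tau)=\log D_n(\sigma\lambda+i\tau)$. This is well defined because $|D_n-1|\le4/5$. Lemma 3.1 and Cauchy's estimate give
$$\|d\|_{C^1}+\|\operatorname{Im}d\|_{L^1}\lesssim1.$$
For $0<\operatorname{Re}z<\lambda$, define
$$\log E(\sigma\lambda+z)=\frac1{2\lambda}\int_{\mathbb R}d(\tau)\Big[\cot\frac{\pi(z-i\tau)}\lambda-i\tanh\frac{\pi\tau}\lambda\Big]d\tau.$$
The bracket decays exponentially in $\tau$. So $E$ is holomorphic in its strip, and it is continuous up to the boundary because $d\in C^1$. By the Plemelj formulas, the boundary values of $\log E$ at $z=i\tau$ and $z=\lambda+i\tau$ are $+d(\tau)/2$ and $-d(\tau)/2$, plus the same principal value. Thus
$$E(z)=D_n(z)E(z+\lambda)\qquad(\operatorname{Re}z=\sigma\lambda).\tag{7.1}$$

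The real part of the cotangent has $L^1(d\tau)$ norm at most $\lambda$. Its imaginary part is odd in $\operatorname{Im}z-\tau$ and bounded by $C(1+|\operatorname{Im}z-\tau|^{-1})$. Therefore
$$|\operatorname{Re}\log E|\lesssim\|d\|_{C^1}+\|\operatorname{Im}d\|_{L^1}\lesssim1,$$
so $E$ and $1/E$ are bounded in the closed strip.

Let $\mathbf E$ and $\mathbf E_+$ be the multipliers on $L^2_\sigma$ with symbols $E(z)$ and $E(z+\lambda)$. We have $\widehat{\beta q}(z)=\hat q(z+\lambda)$. For $q\in C_c^\infty$, shifting the contour across the strip gives $\beta\mathbf E^{\pm1}q=\mathbf E_+^{\pm1}\beta q$. By (7.1), $\mathcal D^{-1}\mathbf E=\mathbf E_+$. Consequently
$$\mathcal T\mathbf Eq=\mathbf E_+Tq,\qquad T\mathbf E^{-1}q=\mathbf E_+^{-1}\mathcal Tq.$$
Taking closures, we obtain $\mathcal T=\mathbf E_+T\mathbf E^{-1}$, which is invertible. ∎

### 7.2. Proof of Proposition 6.2

Let $Q\in\mathcal A^1$, and let $Q_{\ne}$ be $Q$ minus its mean in $\varphi$. All bounds below are by $C\|Q\|_{\mathcal A^1}$.

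**Step 1: angular derivatives.** In $L^2_{3/4}$, define
$$q=\mathcal T^{-1}\partial_\ell\mathcal D^{-1}Q_{\ne},\qquad f=\mathcal D^{-1}(q+Q_{\ne}),$$
and put $h=Q+M^{-1}k*f$. Then $q_\varphi=(f-h)_\varphi$, and the equation for $q$ reads
$$\partial_\ell f=\lambda\beta\,(f-h)_\varphi,\qquad\text{that is,}\qquad Tf=\lambda\beta h_\varphi.\tag{7.2}$$
All these operators commute with $\partial_\varphi$. So $\partial_\varphi^jf$ and $\partial_\varphi^{j+1}h$ lie in $L^2_{3/4}$ for $j\le N$.

In the coordinates $(\ell,\alpha)$ we have $T=-\partial_\ell$. Writing $\beta=\beta^{1/4}\beta^{3/4}$, the Cauchy–Schwarz inequality gives $\beta h_\varphi\in L^1((-1,\infty);H^N_\alpha)$. By (7.2), $f(\ell,\cdot)$ is bounded in $H^N_\alpha$ for $\ell\ge-1$, and converges there as $\ell\to+\infty$. The limit has mean zero, so it equals $Y'$ for a unique mean-zero $Y\in H^{N+1}$. In particular, $\partial_\varphi^jf\in\mathcal H$ for $j\le N$.

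**Step 2: radial derivatives.** Define $\mathcal A_i$ like $\mathcal A$, using only the indices with $j_1\le i$. Step 1 says that $f\in\mathcal A_0$. By (3.1), (3.2) and (4.1), convolution with $k$ is bounded on each $\mathcal A_i$.

Thus $f\in\mathcal A_i$ implies $h\in\mathcal A_i$, and then (7.2) gives $f\in\mathcal A_{i+1}$. By induction $f\in\mathcal A$. Lemma 4.2 (a) gives $h\in\mathcal A^1$.

**Step 3: recovery of $P$.** Put $\zeta=e^{-\beta}Y(\alpha)$ and, in the coordinates $(\ell,\alpha)$,
$$P(\ell,\alpha)=\lambda\int_\ell^\infty e^{\lambda(\ell-\ell')}(h+\zeta)(\ell',\alpha)\,d\ell'.$$
By (4.1), $P$ and $P_\varphi$ lie in $\mathcal A_0$. We have $(T+\lambda)P=\lambda(h+\zeta)$. In the coordinates $(\ell,\varphi)$ this reads
$$\partial_\ell P=\lambda\beta P_\varphi+\lambda(P-h-\zeta).\tag{7.3}$$
The induction of Step 2, applied to (7.3) and to its $\varphi$-derivative, gives $P,P_\varphi\in\mathcal A$.

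By (3.6) and (7.2), the functions $\beta P_\varphi+\zeta_\varphi$ and $f$ solve the same transport equation. Both tend to $Y'(\alpha)$ as $\ell\to+\infty$, so they are equal. Hence $\beta P_\varphi\in\mathcal A$, and (7.3) gives $P_\ell\in\mathcal A$. Thus $P$ and $TP=\lambda(h+\zeta-P)$ lie in $\mathcal A^1$.

We conclude that $(P,Y)\in\mathcal X$ and $L(P,Y)=h-M^{-1}k*f=Q$. The construction is linear and maps real functions to real functions. ∎

## 8. The solution in physical variables

Let $U=(P,Y)=U_0+v$ be given by Theorem 6.1. By Sobolev embedding, $P,TP,X\in C^{N-1}$ and $F\in C^{N-2}$. Lemma 3.2 gives a solution $\Theta\in C^{N-2}(\mathbb R^2\setminus\{0\})$ of (2.1). By (3.4), $\Psi$ is $C^{N-1}$ away from the origin, and $|\Theta|+|\nabla_x\Psi|\lesssim r^{-a}$.

### 8.1. Weak formulation and initial datum

Away from the origin,
$$\operatorname{div}_x(W\Theta)=(a-2)\Theta.$$
Both $\Theta$ and $W\Theta$ are locally integrable. To include the origin, use the cutoff $\eta(S/\delta^2)$. Since $W\cdot\nabla_xS=-2S$, the function $W\cdot\nabla_x\eta(S/\delta^2)$ is bounded uniformly in $\delta$ and supported where $r\sim\delta$. The resulting error is $O(\delta^{2-a})$. So the identity holds in $\mathcal D'(\mathbb R^2)$, and (1.4) solves (1.1) weakly for $t>0$.

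As $\ell\to+\infty$, we have $\beta P_\varphi\to0$, $\zeta\to Y(\varphi)$ and $\zeta_\varphi\to Y'(\varphi)$ uniformly. Hence $r^a\Theta\to\Omega(\varphi)$ uniformly, where
$$\Omega\big(\varphi+Y(\varphi)\big)=g\big(1+Y'(\varphi)\big)^{-a/2}.\tag{8.1}$$
In particular $\|\Omega-1\|_{C^{N-2}}\lesssim\varepsilon$. By dominated convergence, $\theta\in C([0,\infty);L^2_{\rm loc})$, with datum (1.3).

The velocity induced by $\theta\mathbf 1_{|x|<R}$ is continuous in $L^2$, because the Riesz transforms are bounded. By symmetry, the rest of $\theta$ induces a velocity $O(|x|R^{-1-a})$ on $|x|<R/2$, uniformly in $t$. So $u\in C([0,\infty);L^2_{\rm loc})$. The weak formulation therefore extends to $t=0$.

### 8.2. The datum is not radial

Suppose that $\Omega$ is constant along a sequence $\varepsilon\to0$. Then $Y'=0$ by (8.1), and $Y=0$ since $Y$ has mean zero.

The functions $P/\varepsilon$ and $TP/\varepsilon$ are bounded in $\mathcal M^1$. Along a subsequence they converge in $C^2_{\rm loc}$ to $P_*$ and $TP_*$. Let $f_*=f(P_*,0)$ and $h_*=h(P_*,0)$.

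Divide (3.3) by $\varepsilon$. We have $k\in L^1$, $X\to\mathrm{id}$ uniformly, and $\mathcal K_Z\rho=\big(k*((F-1)\circ X^{-1})\big)\circ X$. Dominated convergence gives $h_*=M^{-1}k*f_*$.

Now $f_*=\beta\,\partial_\varphi P_*$ has mean zero and $|f_*|\lesssim\min(1,\beta)$. So $f_*\in L^2_{-\sigma_0}$. By (3.6), the function $\mathcal Df_*=f_*-h_*$ satisfies $\mathcal T\mathcal Df_*=0$. Lemma 7.1 forces $f_*=0$.

However, (4.2) and the definition of $P_0$ give
$$f_*=\cos\big(m\alpha-\ell/M\big)+O(\beta^{-1/4})\qquad(\beta\ge2).$$
This is a contradiction, and part (i) of Theorem 1.3 is proved.

### 8.3. The spiral

By (4.2), (4.3) and (5.3), for large $\beta$,
$$F=V(w(y))^{-a/2}+O(\varepsilon\beta^{-1/4}),\qquad|Z|\lesssim\varepsilon\beta^{-1/4}.\tag{8.2}$$
Set $\Phi=w(y)\circ X^{-1}$. The point $X(p)$ has polar angle $\alpha+\beta+\zeta$. Its radius $r'$ satisfies
$$(r')^{-\lambda}=\beta e^{-\lambda\xi}=\beta\big(1+O(\beta^{-1/4})\big).$$
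Since $w(y)=\varphi-\beta+c\ell+O(1)$, part (ii) follows.

The pseudo-streamlines are the images of the curves $\alpha=\mathrm{const}$, so they are the stated spirals. Along each of them, $y=\alpha+c\ell$ passes through infinitely many periods as $\ell\to-\infty$. Since $V$ is not constant, (8.2) shows that $F$ has no limit. This proves (iii) and completes the proof of Theorem 1.3. ∎

### 8.4. Proof of Corollary 1.4

The regularity of $\theta_0$ is clear, and by scaling it suffices to study $\Theta$. Put $s=|a|/(2+a)\in(0,1)$. Since $|\nabla F|\lesssim\langle\beta\rangle$, for $r=|x|\le1$ and $|x-x'|\le r/2$ we have
$$|\Theta(x)-\Theta(x')|\lesssim r^{|a|}\min\Big(1,\frac{|x-x'|}{r^{2+a}}\Big)\le|x-x'|^s.$$
If $|x-x'|>r/2$, the left side is $\lesssim|x-x'|^{|a|}$. So $\Theta\in C^s_{\rm loc}$.

On a line $\varphi=\mathrm{const}$ in $\mathcal C$, the phase $y$ runs through a period over a length $O(1/\beta)$. By (8.2), for all small $r$ there are two points of radius $\sim r$, at distance $\lesssim r^{2+a}$, where the values of $\Theta$ differ by $\gtrsim\varepsilon r^{|a|}$. Hence $s$ is optimal. ∎

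## Appendix A. Proof of Lemma 4.2

We use the following estimate of Seeger, Smart and Street [21], which extends the theorem of Christ and Journé [8] on Calderón commutators [7].

**Theorem A.1.** *Let $\mathsf k$ be a kernel on $\mathbb R^2$ with $|\mathsf k(x)|\le|x|^{-2}$, $|\nabla\mathsf k(x)|\le|x|^{-3}$ and $\|\hat{\mathsf k}\|_\infty\le1$. Put $m_{x,x'}f=\int_0^1f(tx+(1-t)x')\,dt$. If $1<p_i\le\infty$ and $\sum_{i=1}^{n+2}1/p_i=1$, then*
$$\Big|\iint\mathsf k(x-x')\prod_{i=1}^n m_{x,x'}f_i\ \,f_{n+1}(x')f_{n+2}(x)\,dx\,dx'\Big|\le C(n,p_1,\dots,p_{n+2})\prod_{i=1}^{n+2}\|f_i\|_{L^{p_i}}.$$

We need only the case where two exponents equal $2$ and the others are infinite.

For (b) and (c), we differentiate $\mathcal S$ along the segment from $Z'$ to $Z$, in the direction $\dot Z=Z-Z'$. It suffices to bound this derivative uniformly along the segment. We treat the contributions of $k^0$ and $k^1$ separately.

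**The near part.** Let $\kappa$ be $k^0$ or a first derivative of $k^0$, multiplied by $1-\omega(\cdot/\delta)$. The bounds below are uniform in $\delta$, so they pass to the limit $\delta\to0$.

Differentiate
$$\int\kappa\big(X(p)-X(p-p')\big)\,\rho(p-p')\,dp'$$
at most $N$ times in $p$, and once in the direction $\dot Z$ in cases (b) and (c). The result is a sum of terms
$$\int\nabla^n\kappa\big(X(p)-X(p')\big)\big[Z_1(p)-Z_1(p'),\dots,Z_n(p)-Z_n(p')\big]\,\partial^{\mathbf j_0}\rho(p')\,dp'.$$
Here $Z_i=\partial^{\mathbf j_i}Z$, except that one of them is $\partial^{\mathbf j_i}\dot Z$ in cases (b) and (c), and $\sum_{i\ge0}|\mathbf j_i|\le N$.

Change variables to $x=X(p)$, $x'=X(p')$. Then
$$Z_i(p)-Z_i(p')=(x-x')\cdot m_{x,x'}\nabla(Z_i\circ X^{-1}).$$
So each term has the form in Theorem A.1, with kernels $x^{\mathbf j'}\partial^{\mathbf j}\kappa(x)$, $|\mathbf j|=|\mathbf j'|=n$. By (3.1), each such kernel is the sum of an odd kernel and a uniformly integrable kernel, both with the required size and gradient bounds. Its Fourier transform is therefore uniformly bounded.

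The kernels have a fixed compact support. The $L^2(\mathcal C_j)$ norm of the term is thus bounded by the product of the norms of
$$\partial^{\mathbf j_0}\rho,\ \nabla Z_1,\ \dots,\ \nabla Z_n$$
on a fixed neighborhood of $\mathcal C_j$. We may take any one of these norms in $L^2$ and the others in $L^\infty$. On that neighborhood $\langle\beta\rangle$ is comparable to a constant, so the weights in $D^{\mathbf j}$ can be distributed among the factors.

Split each function from $\mathcal M$ into its parts in $\mathcal A$ and $\mathcal B$. At least one factor comes from $\mathcal A$: this is $\rho$ in (a) and (b), and $\nabla\dot Z$ in (c). Choosing the $L^2$ factor as in the proof of Lemma 4.1 gives the three estimates.

**The far part.** Here we differentiate the smooth kernel in $p$. Each resulting term is a product of derivatives of $\nabla X$ and $\dot Z$ at $p$, of total order at most $N$, times an integral. This is an integral of $\rho$ or $\dot Z\rho$ against a kernel bounded by $C\,\mathsf w(\ell-\ell')$.

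Suppose the integrated function lies in $\mathcal H$. By (4.1), the suprema of the integral over the cells $\mathcal C_j$ form a sequence whose norm is controlled by the $\mathcal H$ norm of that function. The weighted product in front is bounded in $L^2(\mathcal C_j)$, uniformly in $j$. The required bound follows.

The only other possibility occurs in case (c), when $\rho$ alone is integrated. Then the integral is bounded by $C\|\rho\|_{L^\infty}$, and the product in front contains a derivative of $\dot Z\in\mathcal A$. The product estimate in the proof of Lemma 4.1 applies. ∎
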